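\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=17cm,totalheight=23.8cm]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\an}[2]{\langle #1\,#2\rangle}
\newcommand{\sq}[2]{[#1\,#2]}
\newcommand{\w}{\wedge}

\begin{document}

\title{Deformations of GR with derivative couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Complexified General Relativity has a known family of chiral deformations that propagate only the two polarisations of the graviton. It is parametrised by one function of the two invariants of the self-dual Weyl curvature $\Psi$. We show that this family is part of a larger one. Wedge products of the 1-forms $D\Psi$, with arbitrary coefficient functions, can be added to the Plebanski action. The field equations stay first order, the non-linear theory still has exactly two degrees of freedom, and there is a single light cone. For non-zero cosmological constant the enlarged family exhausts the theories of a connection and $\Psi$ with first order field equations. The new couplings are visible in the S-matrix, which now has at least as many parameters as five functions of two variables. The MHV amplitudes remain those of GR, and we prove at all multiplicities that the amplitudes with at least one negative helicity graviton obey the BCFW recursion.
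\end{abstract}

\section{Introduction}

General Relativity (GR) is rigid when its basic field is the metric, but not when it is a chiral connection. Krasnov \cite{K14} explained this in terms of scattering amplitudes. If the graviton is described by the representation $S_+^3\otimes S_-$ of the Lorentz group, there is an infinite family of complex gravity theories with second order field equations. They have the MHV amplitudes of GR. Their new couplings are contact amplitudes of positive helicity gravitons, built from angle brackets alone. These couplings make up one function of two variables, the invariants of the self-dual Weyl curvature $\Psi$.

Our aim is to show that more freedom is available. {\it Couplings that contain derivatives of $\Psi$ can be added, at every graviton order from the fourth on, without higher derivatives in the field equations and without any new degree of freedom.} The resulting theories have S-matrices that no member of the known family reproduces. The number of independent contact amplitudes of $n\geq 3$ gravitons is the coefficient of $x^n$ in
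\begin{equation}\label{count}
\frac{1+x^4+2x^5+x^6}{(1-x^2)(1-x^3)},
\end{equation}
where the known family accounts only for the first term of the numerator. We also prove a converse, to the effect that no further theories with first order field equations can be built from the same connection and $\Psi$. Finally, we prove the $1/z^2$ behaviour under BCFW shifts for the whole enlarged family. For the known family this was supported in \cite{K14} by a power counting argument.

Two qualifications are needed. First, as in \cite{K14}, all fields are complex. With real couplings the action is real in Riemannian and split signature, but we make no claim about Lorentzian reality conditions or unitarity. Second, the known theories can be written either as first order equations with auxiliary fields, or as second order equations for the connection alone. The new theories have the first of these forms, with the same fields, but $\Psi$ can no longer be eliminated algebraically. The order of the equations is then not enough to exclude extra modes, and we exclude them by a Hamiltonian analysis.

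The known family goes back to Capovilla, Jacobson and Dell \cite{CJD} and to Bengtsson \cite{Ben}. It was found again, as a modification of the Plebanski action \cite{Pleb}, in \cite{K06}, and its degrees of freedom were counted in that form in \cite{K07}. A metric description and related examples are in \cite{Fre}. The pure connection Lagrangians $f(F\w F)$ were argued in \cite{K11} to be the most general ones with second order field equations. The analogous Lagrangians for the full Lorentz group have extra degrees of freedom unless they describe GR \cite{KM}. Operators with derivatives of the Weyl tensor are familiar in effective field theory, where they are treated as perturbations \cite{RSW}. We are not aware of an earlier construction that includes the ones considered here in a theory with exactly two degrees of freedom.

The mechanism is simple. The evolution equations are governed by a skew matrix of even size. Spatial diffeomorphisms give it three null vectors, so it has at least four. In GR it has exactly four, and a small perturbation cannot lower the rank of a matrix. Counting degrees of freedom by the rank of such a matrix is the method that Ba\~nados, Garay and Henneaux \cite{BGH} developed for higher-dimensional Chern--Simons theory; see \cite{Mig} for an application in four dimensions.

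Section \ref{sec:action} gives the action and its field equations. Section \ref{sec:dof} counts the degrees of freedom, finds the light cone and proves the uniqueness statement. In Section \ref{sec:amp} we compute and count the new amplitudes. Section \ref{sec:BCFW} treats the BCFW recursion. We end with a discussion.

\section{Chiral description of gravitons and new vertices}
\label{sec:action}

\subsection{The known deformations}

Let $A^i$ be an ${\rm SO}(3,\C)$ connection with curvature $F^i$, let $B^i$ be a triple of 2-forms, and let $\Psi^{ij}$ be a symmetric tracefree matrix. We write $V\cong S_+^4$ for the space of such matrices and $\Psi^I$, $I=1,\dots,5$, for the components of $\Psi$. The known theories have the Lagrangian
\begin{equation}\label{old}
B^i\w F^i-\tfrac12\Phi^{ij}B^i\w B^j,\qquad \Phi^{ij}=\Psi^{ij}+U(\Psi)\delta^{ij},
\end{equation}
where $U$ is a function of $\Tr\Psi^2$ and $\Tr\Psi^3$. A constant $U=\Lambda/3$ gives GR. When $U(0)\neq0$, eliminating $B$ and $\Psi$ gives the pure connection theories of \cite{K14}. The form (\ref{old}) has the advantage of also covering $U(0)=0$.

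\subsection{The new action}

Consider the forms
\begin{equation}
\omega^i=\tfrac12\,\omega^i_{IJ}(\Psi)\,D\Psi^I\w D\Psi^J,\qquad
\Omega=\tfrac1{4!}\,\Omega_{IJKL}(\Psi)\,D\Psi^I\w D\Psi^J\w D\Psi^K\w D\Psi^L .
\end{equation}
The coefficients are arbitrary ${\rm SO}(3)$-covariant functions of $\Psi$, holomorphic near $\Psi=0$. The theories we study are
\begin{equation}\label{action}
S=\int L,\qquad L=B^i\w(F^i+\omega^i)-\tfrac12\Phi^{ij}B^i\w B^j+\Omega .
\end{equation}
The first two examples of interest are
\begin{equation}\label{examples}
\omega^i=\gamma\,\Tr(\Psi^2)\,\epsilon^{ijk}D\Psi^{jl}\w D\Psi^{kl},\qquad
\Omega=\kappa\,\epsilon_{IJKLM}\Psi^ID\Psi^J\w D\Psi^K\w D\Psi^L\w D\Psi^M .
\end{equation}
Where $\Phi$ is invertible, $B$ can be eliminated, which leaves
\begin{equation}\label{APsi}
L=\tfrac12(\Phi^{-1})^{ij}(F^i+\omega^i)\w(F^j+\omega^j)+\Omega .
\end{equation}

Every theory (\ref{action}) has the vacuum solution
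\begin{equation}
\Psi=0,\qquad B^i=\Sigma^i,\qquad D\Sigma^i=0,\qquad F^i=U(0)\Sigma^i .
\end{equation}
Here $\Sigma^i$, with $\Sigma^i\w\Sigma^j\propto\delta^{ij}$, is the usual basis of self-dual 2-forms of a constant curvature metric.

\subsection{Field equations}

We use a device familiar from Wess--Zumino and Chern--Simons actions. Compute $H=dL$ by the Leibniz rule, using $DF=0$ and $D^2\Psi=[F,\Psi]$, but without using that space-time is four-dimensional:
\begin{equation}
H=DB^i\w C^i-\tfrac12D\Phi^{ij}\w B^i\w B^j+B^i\w D\omega^i+d\Omega,\qquad
C^i:=F^i+\omega^i-\Phi^{ij}B^j .
\end{equation}
This is a formal polynomial of degree five in $B,DB,F,D\Psi$, with coefficients that depend on $\Psi$.

Write a variation of the fields, redundantly, as
\begin{equation}\label{var}
\delta B=D\theta+\beta,\qquad \delta A=a,\qquad \delta\Psi=\psi,\qquad v:=(\theta,\beta,a,\psi).
\end{equation}
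Let $\iota_v$ be the odd derivation that sends $(B,DB,F,D\Psi)$ to $(\theta,\beta,a,\psi)$ and annihilates $\Psi$ and the components of any variation. Then $\delta S=\int\iota_vH$. To see this, regard a family of fields with parameter $\tau$ as a field in five dimensions, with $B$ extended to $B+d\tau\w\theta$. The interior product $i_{\partial_\tau}$ then acts as $\iota_v$, and Cartan's formula gives $\partial_\tau L=\iota_vH$ up to an exact form. Explicitly,
\begin{equation}\label{eom}
\iota_vH=\theta^i\w DC^i+\beta^i\w C^i+a^i\w G^i+\psi^IE_I ,
\end{equation}
where $G^i=DB^i+\dots$ and $E_I=\delta S/\delta\Psi^I$. The field equations are $C=G=E=0$. Since $H$ contains only first derivatives, {\it the field equations are of first order}, and so is their consequence $DC=0$.

The central object is the 3-form
\begin{equation}
\sigma(v,v'):=\iota_{v'}\iota_vH=-\sigma(v',v).
\end{equation}
It is algebraic in $v$ and $v'$, and it is skew because the two derivations anticommute. We need three of its properties.

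First, under a variation $v'$ the forms $B,DB,F,D\Psi$ change by $D\theta',D\beta',Da',D\psi'$, plus terms without derivatives of $v'$. The linearisation of (\ref{eom}) is therefore a first order operator on $v'$. Its principal symbol at a covector $\xi$ is $\xi\w\sigma(v,v')$.

Second, for a vector $X$ put $v_X=(i_XB,\,i_XDB,\,i_XF,\,i_XD\Psi)$. This is a diffeomorphism combined with a gauge rotation. The derivations $\iota_{v_X}$ and $i_X$ agree on the fields, and differ only in that $i_X$ also acts on $v$. Applying both to (\ref{eom}) gives
\begin{equation}\label{identity}
\sigma(v,v_X)=i_X(\iota_vH)-(i_X\theta^i)\,DC^i-(i_X\beta^i)\w C^i-(i_Xa^i)\,G^i .
\end{equation}

Third, at a point where $\Psi=D\Psi=DB=0$ the terms with $\omega$ and $\Omega$ do not contribute to $\sigma$, and
\begin{equation}\label{sigma0}
\sigma(v,v')=\beta^i\w\big(a'^i-U(0)\theta'^i\big)-\psi^{ij}\theta'^i\w B^j-(v\leftrightarrow v').
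\end{equation}

\section{Degrees of freedom and uniqueness}
\label{sec:dof}

\subsection{Hamiltonian analysis}

Choose a time coordinate $t$, and pull all forms back to a slice $t={\rm const}$. A variation $v$ then has $9+9+9+5=32$ components. So $\sigma$ is a skew $32\times32$ matrix at each point, depending on the spatial fields and their first spatial derivatives.

We call the data on a slice {\it regular} if, at each point, the three $B^i$ are linearly independent and $\sigma$ has rank at least 28. This is an open condition. It holds for the vacuum on any non-null slice, for any value of $U(0)$. Indeed, the first term of (\ref{sigma0}) pairs $\beta$ with $a-U(0)\theta$ non-degenerately, which gives rank 18. The matrix $\theta^i\w\Sigma^j$ is arbitrary, so the second term pairs all five components of $\psi$ with $\theta$, which gives a further 10.

\medskip\noindent
{\it For any $U,\omega,\Omega$, the theory (\ref{action}) has exactly two degrees of freedom on regular data. In particular this holds in a neighbourhood of the vacuum.}
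\medskip

The field equations split into two groups. Variations with a $dt$ component give the spatial constraints $C=0$ and $G=0$, together with $DC=0$. For the other variations, (\ref{identity}) with $X=\partial_t$ turns the field equations into
\begin{equation}\label{evolution}
\sigma(v,v_{\partial_t})=0\qquad\text{for all }v .
\end{equation}
Thus the covariant velocities, together with $B_0=i_{\partial_t}B$, must form a null vector of $\sigma$.

Now take $X$ tangent to the slice in (\ref{identity}). The first term on the right vanishes, because $\iota_vH$ is a 4-form and the slice is three-dimensional. The other terms vanish by the constraints. Hence the vectors $v_X$ are null. They span three dimensions, because the $B^i$ are independent, and so the rank of $\sigma$ is at most 29. The rank of a skew matrix is even. Therefore
\begin{equation}\label{rank}
{\rm rank}\,\sigma=28
\end{equation}
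on all regular data that satisfy the constraints.

It remains to translate (\ref{rank}) into Dirac's count, which we do along the lines of \cite{BGH}. Let $u=(B,A,\Psi)$ denote the 23 spatial field components. The Lagrangian is linear in $v_{\partial_t}$, so the action has the form
\begin{equation}
S=\int dt\,\Big(l(u)\cdot(\dot u-\delta_{A_0}u)+\int B_0^i\w C^i\Big),
\end{equation}
where $\delta_{A_0}u$ is a gauge rotation and the dot product includes the spatial integral. With momenta $p$, the phase space has 46 dimensions per point. The constraints are $\phi=p-l(u)$, $C$ and $G$. They are independent near the vacuum, where $C$ and $G$ linearise to the constraints of GR.

Modulo $\phi$, the three constraints $G$ are the generators of gauge rotations. All constraints transform covariantly, so these generators are first class. We combine the other $23+9=32$ constraints into
\begin{equation}
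{\cal C}[v]=\phi\cdot\delta_vu-\int\theta^i\w C^i ,
\end{equation}
with $\delta_vu$ given by (\ref{var}). Up to a gauge rotation, the total Hamiltonian is ${\cal C}[v']$, and it generates a motion with $v_{\partial_t}=v'$. Along this motion $\dot\phi=\delta S/\delta u$. The rate of change of ${\cal C}[v]$ is therefore weakly equal to
\[
\frac{\delta S}{\delta u}\cdot\delta_vu-\int\theta^i\w\dot C^i .
\]
This is the variation of the action under (\ref{var}), the last term coming from $\delta B_0=\dot\theta$. By the derivation of (\ref{evolution}) we obtain
\begin{equation}
\{{\cal C}[v],{\cal C}[v']\}\approx\int\sigma(v,v').
\end{equation}

The bracket is ultralocal and has constant rank on the constraint surface. Preservation of the constraints is the linear homogeneous system (\ref{evolution}) for the multipliers, and it produces no new constraint. There are 28 second class constraints and $4+3$ first class ones. The number of degrees of freedom is
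\begin{equation}
\tfrac12\,(46-28-2\cdot7)=2,
\end{equation}
as claimed. The fourth null vector, which was forced on us by the parity of the rank, plays the role of the Hamiltonian constraint.

\subsection{The light cone}
\label{sec:cone}

No metric appears in (\ref{action}), but the equations determine a conformal one.

\medskip\noindent
{\it At a point of a solution where $\det(B^i\w B^j)\neq0$, the characteristic covectors are the zeros of a single quadratic form $Q(\xi)$. Near the vacuum $Q$ is non-degenerate.}
\medskip

The symbol $\xi\w\sigma$ depends only on the restrictions of $v,v'$ to the hyperplane $\xi=0$. By (\ref{identity}), the four vectors $v_X$ are null on a solution. Their restrictions are independent for every $\xi\neq0$. Indeed, the $B^i$ span the self-dual 2-forms of some conformal metric \cite{Urb}. For $X\neq0$ the 1-forms $i_XB^i$ then span at least two dimensions, so they cannot all be multiples of $\xi$.

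Dividing by the $v_X$ gives a vector bundle ${\cal E}$ of rank 28 over the space $\C{\mathbb P}^3$ of directions $\xi$. The symbol is a skew form on ${\cal E}$ with values in ${\cal O}(1)$, and $\xi$ is characteristic when this form degenerates. The bundles of 1-forms and of 2-forms on the hyperplane have degrees 1 and 2. So $\theta,\beta,a$ contribute $3+6+3=12$ to the degree of ${\cal E}$, while $\psi$ and the $v_X$ contribute nothing. The Pfaffian of the symbol is then a section of
\[
{\cal O}(14)\otimes(\det{\cal E})^{-1}={\cal O}(2).
\]
This is the quadratic form $Q$.

In the vacuum, (\ref{sigma0}) degenerates exactly when $\xi\w\psi^{ij}\Sigma^j=0$ has a non-zero solution. In spinors this reads $\xi^{AA'}\psi_{ABCD}=0$, which requires $\xi$ to be null. Thus $Q$ is a non-zero multiple of the inverse vacuum metric, and it stays non-degenerate nearby. The rank of a skew form drops in steps of two, so both polarisations propagate on this one cone.

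\subsection{Uniqueness}

We now show that, for $\Lambda\neq0$, nothing has been left out of (\ref{APsi}).

\medskip\noindent
{\it Let $S[A,\Psi]$ be a local action whose field equations are covariant under diffeomorphisms and gauge rotations. Suppose that they contain at most first derivatives, and are holomorphic near $\Psi=D\Psi=0$, $F=\Lambda\Sigma/3$. Then they follow from a Lagrangian
\begin{equation}\label{general}
\tfrac12K^{ij}(\Psi)F^i\w F^j+K^i\w F^i+K_0 ,
\end{equation}
where $K^i$ and $K_0$ are covariant forms of degree two and four in $D\Psi$. If $K^{ij}$ has a non-zero term linear in $\Psi$, as it does in GR, this Lagrangian can be brought to the form (\ref{APsi}).}
\medskip

Denote the fields by $u^\alpha$ and the field equations by $E_\alpha$. The linearisation of a variational equation is self-adjoint. For a first order equation this makes $\partial E_\alpha/\partial(\partial_\mu u^\beta)$ skew in $\alpha,\beta$. For each fixed $\mu$, the tensor
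\[
\frac{\partial^2E_\alpha}{\partial(\partial_\mu u^\beta)\,\partial(\partial_\mu u^\gamma)}
\]
is then skew in $\alpha,\beta$ and symmetric in $\beta,\gamma$, and so it vanishes. Thus $E_\alpha$ is affine in the derivatives along each coordinate direction separately, and hence polynomial in all first derivatives. This step is classical, see \cite{AD}.

By gauge and translation covariance, $E_\alpha$ is a polynomial in $F$ and $D\Psi$ with coefficients depending only on $\Psi$. The contraction $\delta u^\alpha E_\alpha$ is a scalar density. Covariance under dilatations forces each of its monomials to carry four lower space-time indices, and covariance under ${\rm SL}(4)$ forces these to be antisymmetrised. So the equation $E_I$ of $\Psi$ is a 4-form, and the equation of $A$ is a 3-form, both built by wedge products from $F$ and $D\Psi$.

Up to boundary terms,
\begin{equation}
S[A,\Psi]=S[A,0]+\int\!\!\int_0^1d\tau\;\Psi^IE_I(A,\tau\Psi).
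\end{equation}
The last term is of the form (\ref{general}). The field equation of $S[A,0]$ is a 3-form built from the 2-forms $F^i$ alone, so it vanishes identically. This proves the first assertion.

For the second, add a multiple of the topological term $F^i\w F^i$ to make the matrix $K^{ij}(0)$ invertible, and let $\Phi$ be the inverse of $K^{ij}$. The tracefree part of $\Phi$ has an invertible derivative at $\Psi=0$, so it can be taken as the new field $\Psi$. Completing the square in $F$ gives (\ref{APsi}).

\section{Graviton amplitudes}
\label{sec:amp}

\subsection{Spinors and helicity}

From now on we expand around flat space, and take $U$, $\omega$ and $\Omega$ to be at least cubic in $\Psi$, counting each $D\Psi$ as one power. We do not keep track of non-zero numerical factors or of the Planck mass. With $B=\Sigma+b$, the free action is that of GR,
\begin{equation}\label{free}
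\int b^i\w da^i+\tfrac12\epsilon^{ijk}\Sigma^i\w a^j\w a^k-\psi^{ij}\Sigma^i\w b^j .
\end{equation}

We use the helicity conventions of \cite{K14}. Momenta are $k_{AA'}=k_Ak_{A'}$, and the spinors of leg $r$ are $r_A,r_{A'}$. Angle and square brackets contract unprimed and primed spinors. Since momenta are complex, we write waves as $e^{k\cdot x}$. Let $\bar\Sigma^{A'B'}$ be the anti-self-dual 2-forms, and $\eta_A,\eta_{A'}$ be reference spinors. The two helicities are
\begin{align}
-:\quad& b_{AB}\sim\frac{\eta_A\eta_Bk_{A'}k_{B'}}{\an{\eta}{k}^2}\bar\Sigma^{A'B'},\qquad a=0,\qquad\psi=0,\label{minus}\\
+:\quad& b_{AB}\sim\frac{k_Ak_B\eta_{A'}\eta_{B'}}{\sq{k}{\eta}^2}\bar\Sigma^{A'B'},\qquad
a_{AB}\sim\frac{k_Ak_Bk_C\eta_{C'}}{\sq{k}{\eta}}dx^{CC'},\qquad \psi_{ABCD}=k_Ak_Bk_Ck_D .\label{plus}
\end{align}

Tree amplitudes are extracted in the usual way from the perturbative solution that starts with a sum of such waves; see e.g. \cite{RS}. One solves the equations for all legs but one, and contracts the source at the last order with the wave of the remaining leg. The result does not depend on the gauge.

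\subsection{The MHV amplitudes}

{\it Every amplitude with at most two positive helicity gravitons is the same as in GR.}

Multiply all positive helicity waves by a parameter $\epsilon$. At $\epsilon=0$ the solution has $A=\Psi=0$, while $B$ solves the half-flat equations $dB^i=0$ and $B^i\w B^j\propto\delta^{ij}$. These can be solved order by order, for example through the second heavenly equation \cite{Pleb2}. Hence $\Psi=O(\epsilon)$. The terms added to GR are at least cubic in $\Psi$, so they change the field equations only at order $\epsilon^2$. If the remaining leg is chosen to have positive helicity whenever there is one, an amplitude with at most two such legs involves only the orders $\epsilon^0$ and $\epsilon^1$. This proves the claim.

\subsection{The new $++++$ and $+++++$ amplitudes}

Suppose that we change the action by terms of order $n$ in $\Psi$. Amplitudes with fewer than $n$ legs are unaffected. The $n$-point amplitude changes by the new vertex evaluated on free waves, with $B\to\Sigma$ and $D\to d$. By (\ref{minus}) and (\ref{plus}) this contact term contributes only to the all plus amplitude. It has no square bracket if it comes from $U$, one if it comes from $\omega$, and two if it comes from $\Omega$.

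For $\omega$ we use $\Sigma^{AB}\w k_r\w k_s\sim\sq{r}{s}\,r^{(A}s^{B)}$. In the first example of (\ref{examples}), the two differentiated legs give $\sq{r}{s}\an{r}{s}^5$, and $\Tr\Psi^2$ gives the fourth power of the remaining angle bracket. With $s_{rs}=\an{r}{s}\sq{r}{s}$ we find
\begin{equation}\label{four}
{\cal M}^{++++}_{\gamma}\sim\gamma\left(s_{12}\an12^4\an34^4+s_{23}\an23^4\an14^4+s_{13}\an13^4\an24^4\right).
\end{equation}
By momentum conservation, the products $\an12\an34$, $\an23\an14$ and $\an31\an24$ are in the ratio $s_{12}:s_{23}:s_{13}$. So (\ref{four}) equals
\[
\gamma\,\frac{\an34^4}{\sq12^4}\,\big(s_{12}^5+s_{23}^5+s_{13}^5\big)
=\frac52\,\gamma\,\frac{\an34^4}{\sq12^4}\,s_{12}s_{23}s_{13}\big(s_{12}^2+s_{23}^2+s_{13}^2\big),
\]
which is not zero.

In the second example the determinant of the five polarisations $\psi_r$ is a Vandermonde determinant, and
\begin{equation}\label{five}
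{\cal M}^{+++++}_{\kappa}\sim\kappa\;\epsilon_{\mu\nu\rho\sigma}k_2^\mu k_3^\nu k_4^\rho k_5^\sigma\prod_{r<s}\an{r}{s}.
\end{equation}
Both factors are totally antisymmetric in the five legs, so the amplitude is symmetric.

\subsection{Counting the couplings}

{\it The $n$-point contact terms of (\ref{action}) span a space whose dimension is the coefficient of $x^n$ in (\ref{count}). This space contains every all plus contact amplitude with at most one square bracket.}

The three types of vertex have different degrees in the primed spinors, so we can count them separately. We need the classical description of the covariants of a binary quartic \cite{Olv}. They are generated by two invariants of degrees 2 and 3, the quartic itself, its Hessian, and their Jacobian. The only relation expresses the square of the Jacobian through the others. It follows that the multiplicities of $S_+^k$ in the symmetric powers of $V$ have the generating function $m_k(x)/\Delta$, where $\Delta=(1-x^2)(1-x^3)$ and
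\begin{equation}\label{mk}
m_0=1,\qquad m_2=0,\qquad m_4=x+x^2,\qquad m_6=x^3,\qquad m_8=x^2+x^3+x^4 .
\end{equation}

The contact terms from $U$ are the polarisations of invariant polynomials on $V$. They are linearly independent because the fourth powers of spinors span $V$, and they contribute $1/\Delta$. The other two types vanish on three-point kinematics or start at higher order, so let $n\geq4$.

A symmetric all plus polynomial with one square bracket has the form
\begin{equation}\label{onebracket}
\sum_{r<s}\sq{r}{s}\,f(r,s;\dots).
\end{equation}
Here $f$ has degree five in each of $r_A,s_A$ and is odd under their exchange. It is quartic and symmetric in the other unprimed spinors. Its dependence on $r,s$ lies in $\Lambda^2S_+^5=S_+^8\oplus S_+^4\oplus S_+^0$. With $\mu$ an arbitrary spinor, the three summands are spanned by
\[
\an{r}{s}\an{\mu}{r}^4\an{\mu}{s}^4,\qquad \an{r}{s}^3\an{\mu}{r}^2\an{\mu}{s}^2,\qquad \an{r}{s}^5 .
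\]
A vertex $\omega$ gives $f=r_As_B\,\omega^{AB}$, where $\omega^{AB}$ is symmetric in $AB$, quartic in $r$ and $s$, and odd under their exchange. The three expressions above come from
\[
\omega^{AB}=\mu^A\mu^B\an{r}{s}\an{\mu}{r}^3\an{\mu}{s}^3,\qquad
\mu^A\mu^B\an{r}{s}^3\an{\mu}{r}\an{\mu}{s},\qquad
r^{(A}s^{B)}\an{r}{s}^3 .
\]
So the map $\omega\mapsto f$ is onto. By complete reducibility it remains onto after we couple the other $n-2$ legs and take invariants. Thus every polynomial (\ref{onebracket}) arises. Before momentum conservation is imposed, they are counted by $x^2(m_0+m_4+m_8)/\Delta$.

For $n\geq4$ the four equations $P=\sum_rk_r=0$ define a reduced and irreducible complete intersection. Indeed, where the unprimed spinors span $\C^2$ the variety is smooth and connected of dimension $4n-4$, and the rest has dimension $3n-1<4n-4$. So (\ref{onebracket}) vanishes on shell exactly when it equals $P^{AA'}J_{AA'}$. We can take $J$ to be Lorentz covariant, symmetric in the legs, and linear in the primed spinors. Since $S_+\otimes S_+^5=S_+^6\oplus S_+^4$, such currents are counted by $x(m_4+m_6)/\Delta$.

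Different currents give different polynomials. If $P\cdot J=0$ identically, then $J_\mu=P^\nu J_{\mu\nu}$ with $J_{\mu\nu}$ skew, because the $P_\mu$ form a regular sequence. This $J_{\mu\nu}$ contains no primed spinors, so it is a covariant of type $S_+^2$, and it vanishes because $m_2=0$. The amplitudes with one square bracket are therefore counted by
\begin{equation}
\frac{x^2(m_0+m_4+m_8)-x(m_4+m_6)}{\Delta}=\frac{x^4+x^5+x^6}{\Delta}.
\end{equation}

Finally, regard a vertex $\Omega$ of order $n$ as a 4-form on $V$. Exact forms give total derivatives, so its amplitude depends only on $d\Omega=g(\Psi)\,d^5\Psi$. Here $g$ is an invariant of degree $n-5$. Every such $g$ occurs, as one sees by multiplying the second example of (\ref{examples}) by $g$. To evaluate the amplitude, insert leg 1 into $\delta\Omega/\delta\Psi$ and set the primed spinors of legs $6,\dots,n$ to zero. The derivatives must then act on legs $2,\dots,5$. The result is (\ref{five}) times the polarisation $g(\psi_6,\dots,\psi_n)$, which is non-zero if $g\neq0$. These amplitudes contribute $x^5/\Delta$.

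Adding the three contributions gives (\ref{count}). The first few numbers are
\begin{center}
\begin{tabular}{l|cccccc}
number of gravitons & 3&4&5&6&7&8\\ \hline
contact terms of (\ref{old}) & 1&1&1&2&1&2\\
contact terms of (\ref{action}) & 1&2&3&4&4&6
\end{tabular}
\end{center}

At each order, choose vertices whose contact terms form a basis, including all the vertices from $U$. Two theories built from these vertices with different coefficients have different amplitudes at the first order where the coefficients differ. So all these couplings are physical. In particular, if any of the chosen $\omega$ or $\Omega$ vertices is present, the S-matrix is not that of any theory (\ref{old}) with $U=O(\Psi^3)$.

\section{Higher amplitudes and BCFW recursion}
\label{sec:BCFW}

\subsection{The shift}

Let leg 1 have negative helicity, and consider the BCFW shift \cite{BCFW}
\begin{equation}
1_A\to1_A+z\,2_A,\qquad 2_{A'}\to2_{A'}-z\,1_{A'} .
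\end{equation}
Then $k_2\to k_2+zq$, with $q_{AA'}=-2_A1_{A'}$.

\medskip\noindent
{\it For any couplings, any $n\geq4$ and generic momenta, the shifted amplitude is $O(z^{-2})$ if leg 2 has positive helicity, and $O(z^{-1})$ if it has negative helicity.}
\medskip

Following Arkani-Hamed and Kaplan \cite{AHK}, we view the amplitude as describing a hard graviton on a soft background. The difficulty is that each vertex along the hard line can bring a positive power of $z$. We will remove all these powers by a choice of variables and of background coordinates.

Attach to the soft legs ${\cal S}=\{3,\dots,n\}$ commuting parameters with $\epsilon_r^2=0$. For $T\subset{\cal S}$ put $\epsilon_T=\prod_{r\in T}\epsilon_r$ and $P_T=\sum_{r\in T}k_r$. The background is the perturbative solution generated by the soft waves. It does not depend on $z$, and its term of order $\epsilon_T$ is proportional to $e^{P_T\cdot x}$.

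The hard field starts with the wave of leg 2, and solves the linearised equations on this background at every order $\epsilon_T$ with $T\neq{\cal S}$. The wave of leg 1 has only the component $b_1$, so the amplitude is
\begin{equation}\label{amp}
{\cal M}=\big[\,b_1^i\w\delta C^i\,\big]_{\epsilon_{\cal S}},
\end{equation}
where $\delta C$ is the variation of $C$ by the hard field. For generic momenta, $q\cdot P_T\neq0$ whenever $T$ is neither empty nor ${\cal S}$.

\subsection{The hard graviton in flat space}

For a covector $p\neq0$, let $N_p$ be the space of triples of 1-forms $i_X\Sigma^i+p\chi^i$, with $X$ a vector and $\chi^i$ numbers. It has dimension 7, by the argument of Section \ref{sec:cone}. Fix a five-dimensional complement $W$ to $N_q$, and a vector $m$ with $q(m)=1$. We write the hard field as in (\ref{var}), with
\begin{equation}\label{gauge}
\theta\in W,\qquad i_m\beta=0,\qquad i_ma=0 .
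\end{equation}

This can be arranged at large $z$. Working order by order in $\epsilon$, it is enough to check it in flat space for one momentum $p=zq+O(1)$. A gauge rotation sets $i_ma=0$. Next, $b=p\w\theta+\beta$ for unique $\theta,\beta$ annihilated by $i_m$. We may change $\theta$ by $p\chi$ without changing $b$, and by $i_X\Sigma$ using a diffeomorphism. Since $W$ is complementary to $N_p$ at large $z$, this brings $\theta$ into $W$.

Apply this procedure to the wave of leg 2. For positive helicity, (\ref{plus}) has $b=O(z^{-2})$, $a=O(z^{-1})$ and $\psi=O(1)$, so the resulting $v$ is $O(1)$. For negative helicity, (\ref{minus}) is $b=k\w\theta$ with $\theta_{AB}\sim\eta_A\eta_B\eta_Ck_{C'}dx^{CC'}/\an{\eta}{k}^3$, so $v=O(z)$.

The conditions (\ref{gauge}) leave 28 unknowns. Test the linearisation of (\ref{eom}) against the same 28-dimensional space, and remove the factor $e^{zq\cdot x}$ from $v$. By Section \ref{sec:action}, the result is a system
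\begin{equation}\label{system}
\big(z\,\sigma_q+{\cal D}\big)v=0 .
\end{equation}
Here $\sigma_q=q\w\sigma$ is a skew matrix function of the background, and ${\cal D}$ is a first order differential operator. Neither depends on $z$.

Let $\sigma_0$ and ${\cal D}_0(P)$ be their flat space values, the latter acting on $e^{P\cdot x}$. By (\ref{sigma0}), $\sigma_0$ pairs $\beta$ with $a$ non-degenerately. It pairs $\psi$ with $\theta$ through the expression
\[
\psi^{ij}\Sigma^i\w P\w\theta^j\sim\psi^{ABCD}P_A{}^{A'}\theta_{BCDA'}
\]
evaluated at $P=q$. This pairing vanishes for $\theta\in N_q$, so restricting $\theta$ to $W$ does not change its rank. Its kernel in $\psi$ is spanned by $\psi_*=2_A2_B2_C2_D$, and so the rank is four. Its kernel in $W$ is spanned by the element $\theta_*$ that equals $\eta_B\eta_C\eta_D1_{A'}$ modulo $N_q$, where $\an{\eta}{2}\neq0$. Thus $\sigma_0$ has a two-dimensional kernel ${\cal K}$, spanned by $\psi_*$ and $\theta_*$.

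For a general $P$ we have
\begin{equation}\label{transport}
\psi_*^{ij}\Sigma^i\w P\w\theta_*^j=c\;q\cdot P,\qquad c\neq0 .
\end{equation}
The part of $\theta_*$ in $N_q$ does not contribute here, because $\psi_*$ is symmetric and tracefree and $\psi_*^{ij}\Sigma^i\w q=0$. The free action (\ref{free}) has no $\psi\psi$ or $\theta\theta$ term. Hence the block of ${\cal D}_0(P)$ on ${\cal K}$ is off-diagonal, with entries $\pm c\,q\cdot P$. On a complement to ${\cal K}$ the matrix $\sigma_0$ is invertible. Block inversion then gives
\begin{equation}\label{prop}
\big(z\sigma_0+{\cal D}_0(P)\big)^{-1}=O(1)\qquad\text{if }q\cdot P\neq0 .
\end{equation}

\subsection{The choice of coordinates}

In this subsection we set $\epsilon_{\cal S}=0$, since the hard field is needed only at lower orders. On the background, the $26\times26$ block of $\sigma_q$ complementary to ${\cal K}$ is still invertible. Its Schur complement is a skew $2\times2$ matrix, and so consists of a single function
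\[
h=\sum_{T\neq\emptyset}\epsilon_Th_Te^{P_T\cdot x}.
\]
We show that $h$ can be set to zero by a diffeomorphism of the background. Geometrically, this makes $q$ null for the light cone of Section \ref{sec:cone}.

The diffeomorphism generated by $\epsilon_TXe^{P_T\cdot x}$, with $X$ constant, changes $B$ at order $\epsilon_T$ by $P_T\w i_X\Sigma$. Its other effects are at orders $\epsilon_{T'}$ with $T'$ strictly containing $T$. By (\ref{sigma0}), it changes $h_T$, up to a sign, by
\begin{equation}
\psi_*^{ij}\,P_T\w i_X\Sigma^i\w q\w\theta_*^j
=-q(X)\,\psi_*^{ij}\Sigma^i\w P_T\w\theta_*^j=-c\;q(X)\;q\cdot P_T .
\end{equation}
The first equality follows by applying $i_X$ to $\psi_*^{ij}\Sigma^i\w q=0$, and the second is (\ref{transport}). As $q\cdot P_T\neq0$, we can cancel the coefficients $h_T$ one after another, in order of increasing size of $T$.

Once $h=0$, block elimination provides matrix functions $R_1,R_2$ with $R_1\sigma_qR_2=\sigma_0$. They are independent of $z$ and equal the identity in flat space. With $v=R_2y$, the system (\ref{system}) becomes
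\begin{equation}
\big(z\sigma_0+{\cal D}_0+{\cal D}_1\big)y=0,\qquad {\cal D}_1=R_1{\cal D}R_2-{\cal D}_0 .
\end{equation}
The interaction ${\cal D}_1$ is independent of $z$ and vanishes in flat space.

At order $\epsilon_T$, this equation expresses $y_T$ as the propagator (\ref{prop}), with $P=k_2+P_T$, acting on a $z$-independent linear combination of lower order terms. Since $q\cdot k_2=0$, the estimate (\ref{prop}) applies. By induction, the whole hard field is no larger than its first term. Thus $v=O(1)$ for positive helicity and $v=O(z)$ for negative helicity.

\subsection{Amplitudes with at least one minus}

We return to (\ref{amp}). In $\delta C=Da+\delta\omega-\delta\Phi\,B-\Phi(D\theta+\beta)$ the hard field is differentiated only by exterior derivatives. Each explicit factor of $z$ therefore comes in the combination $zq\w$. The wave of leg 1 satisfies
\begin{equation}
b_1=O(z^{-2}),\qquad q\w b_1=0 .
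\end{equation}
The first property comes from the denominator of (\ref{minus}), and the second holds because $q$ and $b_1$ are built from the same primed spinor. So the terms with an explicit $z$ drop out. The background, including its term of order $\epsilon_{\cal S}$, does not depend on $z$. Hence ${\cal M}$ is $O(z^{-2})$ times the size of $v$, which proves the claim.

It follows that every amplitude with at least one negative helicity graviton is given by the BCFW recursion. The tree-level S-matrix is thus determined by the GR three-point amplitudes and the all plus amplitudes. The result also shows that the shift of two negative helicity legs is valid, a point left open in \cite{K14}.

\subsection{All plus amplitudes}

It was suggested in \cite{K14}, by analogy with gauge theory \cite{CFK}, that the singular parts of the all plus amplitudes should follow from Risager's shift \cite{Ris}. This shift is $1_{A'}\to1_{A'}+z\an23\eta_{A'}$ and cyclically on legs $1,2,3$. We note that the amplitudes are not bounded under it, already for the theories (\ref{old}) at five points, if the $+++$ coupling $\alpha$ is non-zero.

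The channel $P=k_4+k_5$ is not shifted. The residue of the five-point amplitude at $\sq45=0$ is proportional to
\[
{\cal M}^{+++}(4,5,-P)\,{\cal M}^{-+++}(P,1,2,3)+{\cal M}^{++-}(4,5,-P)\,{\cal M}^{++++}(P,1,2,3).
\]
The three-point factors do not depend on $z$. According to \cite{K14}, ${\cal M}^{-+++}$ is $\alpha\sq{P}{3}$ times a non-zero function of angle brackets, and so grows linearly in $z$. The amplitude ${\cal M}^{++++}$ is a function of angle brackets divided by $\sq{P}{3}$, plus a polynomial in angle brackets, and so is bounded. The residue therefore grows linearly, and the amplitude cannot be bounded. The all plus amplitudes remain well defined by the action, but this recursion would need a boundary term that grows with $z$.

\section{Discussion}

We have enlarged the family of chiral deformations of GR by two types of derivative coupling. The new theories have first order field equations, two degrees of freedom and a single light cone. They have the MHV amplitudes of GR and obey the BCFW recursion. The number of independent $n$-graviton contact terms grows as $5n/6$, in place of $n/6$.

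The dimensional analysis of \cite{K14} does not lead to these theories, because it is phrased in terms of the connection alone. Substituting $\psi\sim\partial a$ into the new $n$-point vertices gives $n+2$ or $n+4$ derivatives, while the vertices considered there have $n$. The extra derivatives are harmless because they enter through wedge products. This keeps the principal symbol skew, and a skew symbol of the largest rank allowed by diffeomorphism invariance is stable under deformations.

Some questions remain. Our uniqueness statement concerns the fields $A$ and $\Psi$, and does not exclude theories with two degrees of freedom built from other fields. We have not shown that every vertex with a vanishing contact term can be removed by a field redefinition within the family, so (\ref{count}) is a lower bound on the number of parameters of the S-matrix. The Hamiltonian analysis applies to regular data, and says nothing about configurations where the rank drops. Finally, the amplitudes are chiral, so the problem of Lorentzian reality conditions raised in \cite{K14} is present here too. For the known family the evidence is that such conditions select GR, see the account in \cite{KM}, and we have no reason to expect the new couplings to change this.

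\end{document}
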